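\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\bary}{\operatorname{bar}}

\begin{document}

\title{Separating Quasiflats, Nilpotent Subgroups and Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group coarsely separated by a quasiflat need not virtually split over a virtually abelian subgroup. This answers a question of Bensaid, Genevois and Tessera. Our examples \\
1) are residually finite and have finite classifying spaces \\
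2) exist for quasiflats of every sufficiently large dimension \\
3) are not coarsely separated by any virtually abelian subgroup. \\
More generally, any finitely generated torsion-free nilpotent group can be forced to occur, up to finite index, inside the edge group of every virtual splitting. On the way we show that a finitely generated group lies near a quasiflat of some larger group if and only if it is virtually nilpotent. The quasiflats are built by taking barycenters in a Carnot group of matrix-valued jets.

\begin{center}
AMS subject classification = 20F65 (Primary), 20E06, 20F18, 53C17 (Secondary)
\end{center}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Separating Quasiflats and Statement of Results}
This paper concerns the passage from a geometric separation of a group to an algebraic splitting. An $n$-dimensional {\em quasiflat} in a finitely generated group is the image of a quasi-isometric embedding of $\R^n$. If a group splits over an undistorted virtually $\Z^n$ subgroup, then that subgroup is, up to bounded distance, a quasiflat which coarsely separates the group. Bensaid, Genevois and Tessera (\cite{BGT}, Question 1.7) ask for the converse:

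\smallskip

\noindent {\it If a finitely generated group $G$ is coarsely separated by an $n$-dimensional quasiflat, must a finite index subgroup of $G$ split over a virtually abelian group of rank $n$?}

\smallskip

We show that the answer is negative for all large $n$. It remains negative when
\begin{enumerate}
\item $G$ is required to be residually finite and of type $F$, i.e.\ to have a finite classifying space,
\item the edge group is allowed to have any rank,
\item one asks only for a virtually abelian subgroup that coarsely separates $G$, rather than for a splitting.
\end{enumerate}

The evidence in favour of a positive answer comes from the following results. \\
1) The case $n=0$ is Stallings' theorem on ends \cite{stallings}. \\
2) Papasoglu \cite{pap-annals} proved that a one-ended finitely presented group, not virtually a surface group, splits over a two-ended subgroup if it is separated by a quasi-line. His lines may be distorted, and for such lines the lamplighter group shows that finite presentation cannot be dropped \cite{pap-lamp}. \\
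3) The algebraic torus theorem of Dunwoody and Swenson \cite{DS} produces splittings when the separating set is a virtually polycyclic subgroup of codimension one. \\
4) Margolis \cite{margolis}, building on Papasoglu \cite{pap-crelle} and Mosher--Sageev--Whyte \cite{msw}, obtains a splitting of a group of type $FP_{n+1}$ from a coarse $PD_n$ subspace with three {\em essential} complementary components. \\
5) Bensaid, Genevois and Tessera \cite{BGT} prove that a one-ended hyperbolic group, not virtually a surface group, splits over a virtually cyclic subgroup as soon as it is coarsely separated by sets of subexponential growth. They announce an analogue for right-angled Artin groups, with abelian edge groups.

\smallskip

Our examples exploit the fact that the part of a quasiflat which does the separating may be a fractal, and that this fractal may be a non-abelian group. With its own word metric, the integer Heisenberg group does not embed quasi-isometrically in any $\R^n$, as a consequence of Pansu's differentiation theorem \cite{pansu}. By Assouad's theorem \cite{assouad}, it does embed once the metric is replaced by its square root, and square roots of metrics arise naturally on subgroups of nilpotent groups. The problem is then to find an ambient group which contains the whole of $\R^n$, and not just the fractal. Write $U_m(\Z)$ for the group of upper unitriangular $m\times m$ integer matrices.

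\medskip

\noindent {\bf Theorem \ref{flat}:} {\it For every $m\ge 2$ there exists $n_0$ such that for all $n\ge n_0$ the following holds. There is a lattice $A$ in a simply connected nilpotent Lie group $\AAA$, and a copy of $U_m(\Z)$ in $A\cap[\AAA,\AAA]$, which is contained in an $n$-dimensional quasiflat of $A$.}

\medskip

This determines exactly which groups can lie along a quasiflat.

\medskip

\noindent {\bf Theorem \ref{char}:} {\it A finitely generated group $C$ embeds in a finitely generated group so as to lie in a bounded neighborhood of a quasiflat if and only if $C$ is virtually nilpotent.}

\medskip

Amalgamating copies of $A$ gives the main theorem of the paper.

\medskip

\noindent {\bf Theorem \ref{main}:} {\it Let $C$ be a finitely generated torsion-free nilpotent group. There exists $n_0$ such that for all $n\ge n_0$ and $q\ge 2$ there is a residually finite group $G$ of type $F$, containing $C$, with the following properties. \\
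1) Some $n$-dimensional quasiflat has at least $q$ deep complementary components in a Cayley graph of $G$. \\
2) Every subgroup that coarsely separates $G$ contains a finite index subgroup of a conjugate of $C$. In particular, so does the edge group of every splitting of a finite index subgroup of $G$.}

\medskip

Taking $C=U_3(\Z)$ answers the question (Corollary \ref{answer}).

The result has two limitations. We do not compute $n_0$, which comes from Assouad's theorem. Also, our groups do split over nilpotent subgroups. So they do not decide the companion Question 1.6 of \cite{BGT}, which asks for a virtual splitting over a subgroup of polynomial growth.

To prove Theorem \ref{flat}, we send a point of $\R^n$ to a barycenter of the group elements that lie near it on the fractal. The plain average of matrices does not depend on the point in a Lipschitz way, but a suitable jet of the average does. The use of jets for Lipschitz extension is due to Wenger and Young \cite{WY}, who treat the metabelian jet space groups (see also Warhurst \cite{warhurst}). Here we need jets of maps into a non-abelian group. Extending maps by means of a Whitney decomposition is classical; see Johnson--Lindenstrauss--Schechtman \cite{JLS}. The use of colored Whitney pieces to gain injectivity follows Assouad \cite{assouad} and Seo \cite{seo}. We prove the versions that we need.

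\subsection{Coarse Separation}
Let $G$ be a finitely generated group with Cayley graph $\Gamma$. We write $N_r(Z)$ for the set of vertices at distance at most $r$ from $Z\subset G$. Removing a set of vertices from $\Gamma$ also removes the incident edges. Splittings are always assumed to be non-trivial.

\begin{defn} \cite{BGT}
A subset $Z\subset G$ {\bf coarsely separates} $G$ if there exists $L\ge 0$ such that, for every $R$, at least two components of $\Gamma\setminus N_L(Z)$ contain vertices outside $N_R(Z)$. A component is {\bf deep} if it is not contained in any $N_R(Z)$.
\end{defn}

Thus a set with two deep complementary components coarsely separates. The next two Lemmas are standard. We include the proofs because the subgroup $D$ is not assumed to be finitely generated.

\begin{lemma}\label{split}
If a finite index subgroup $G_0$ of $G$ splits over $D$, then $D$ coarsely separates $G$.
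\end{lemma}

\noindent {\bf Proof:} Let $T$ be the Bass--Serre tree, and let $e$ be an edge with stabilizer $D$. Choose a $G_0$-equivariant map $f$ from $G$ to the vertices of $T$. There are finitely many $G_0$-orbits of edges $[g,g']$ in $\Gamma$. Hence those for which the segment $[f(g),f(g')]$ contains $e$ form finitely many $D$-orbits, and their end-points lie in some $N_L(D)$. So each component of $\Gamma\setminus N_L(D)$ is mapped to one side of $e$.

Both sides of $e$ are unbounded and $f(G)$ is coarsely dense in $T$, whereas $f(N_R(D))$ is bounded for every $R$. So each side contains the image of a vertex outside $N_R(D)$. $\Box$

\begin{lemma}\label{cosets} (cf.\ \cite{msw}, Lemma 2.2)
Let $D,H$ be subgroups of $G$, let $g\in G$ and put $B=H\cap g^{-1}Dg$. For every $r$, the set $gH\cap N_r(D)$ is contained in finitely many sets $gBh$ with $h\in H$.
\end{lemma}

\noindent {\bf Proof:} Each point of the set has the form $gh=dw$ with $h\in H$, $d\in D$ and $w$ in the finite set $N_r(1)$. If also $gh'=d'w$ with the same $w$, then $h'h^{-1}=g^{-1}d'd^{-1}g\in B$. $\Box$

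\subsection{Nilpotent Groups and Snowflakes}
A {\bf Carnot group} is a simply connected Lie group whose Lie algebra has a grading $V_1\oplus\cdots\oplus V_s$ and is generated by $V_1$. Its dilations are the automorphisms which multiply $V_w$ by $t^w$, for $t>0$. A norm on $V_1$ defines a Carnot--Carath\'eodory metric. This metric is left-invariant, proper, geodesic and doubling, it induces the manifold topology, and the dilations scale it by $t$ (see \cite{ledonne}).

Fix $m\ge 2$, and let $U$ be the group of real upper unitriangular $m\times m$ matrices. It is a Carnot group, whose dilations multiply the $(a,b)$ entry by $t^{b-a}$. Let $d_U$ be a Carnot--Carath\'eodory metric on $U$.

\begin{theorem} (Assouad \cite{assouad}) \label{assouad}
If $(X,d)$ is a doubling metric space, then $(X,d^{1/2})$ admits a bi-Lipschitz embedding in some Euclidean space.
\end{theorem}

We shall also use the following classical facts. For the first two see \cite{segal}, and for the third see Chapter II of \cite{rag} and Section 1.2 of \cite{CG}.

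\begin{theorem}\label{malcev}
1) Every finitely generated torsion-free nilpotent group embeds in $U_m(\Z)$ for some $m$. \\
2) Every subgroup of a finitely generated nilpotent group is an intersection of finite index subgroups. \\
3) Let $B$ be a discrete subgroup of a simply connected nilpotent Lie group $\AAA$. Then $B$ is cocompact in a closed connected subgroup $\BB$. If $\BB$ has codimension $c$, there is a map $\sigma:\R^c\to\AAA$ such that $(b,t)\mapsto b\,\sigma(t)$ is a homeomorphism $\BB\times\R^c\to\AAA$.
\end{theorem}

\section{Jets and Barycenters}

Throughout this section $m\ge2$ and $k\ge 1$ are fixed, and $|\cdot|$ is the Euclidean norm. For $1\le a<b\le m$ put
$$w_{ab}=2(b-a).$$
These weights are additive: $w_{ac}+w_{cb}=w_{ab}$ for $a<c<b$.

\subsection{A Carnot Group of Matrix-valued Jets}
Let $\PP$ be the set of maps $p:\R^k\to U$ such that each entry $p_{ab}$ is a polynomial of degree less than $w_{ab}$. By additivity of the weights, $\PP$ is a group under pointwise multiplication. It is invariant under translation of the variable. Define
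$$J=\PP\rtimes\R^k,\qquad (p,u)\,(p',u')=\big(p\cdot p'(\,\cdot-u),\ u+u'\big).$$
We identify $c\in U$ with the element $(c,0)\in J$ given by the constant map.

For $t>0$ and a $U$-valued map $h$ on an open subset of $\R^k$, define $\Delta_th$ by
$$(\Delta_th)_{ab}(v)=t^{w_{ab}}\,h_{ab}(v/t).$$
This operation respects pointwise products, and $\Delta_t(p,u)=(\Delta_tp,tu)$ is an automorphism of $J$. On $U$ it restricts to the dilation by $t^2$.

\begin{lemma}\label{carnot}
$J$ is a Carnot group with dilations $\Delta_t$. Let $d_J$ be a Carnot--Carath\'eodory metric on it. Then \\
1) $U\subset[J,J]$. \\
2) The restriction of $d_J$ to $U$ is bi-Lipschitz equivalent to $d_U^{1/2}$. \\
3) The set $J(\Z)$ of pairs $(p,u)$ such that $p$ has integer coefficients and $u\in\Z^k$ is a cocompact lattice containing $U_m(\Z)$.
\end{lemma}

\noindent {\bf Proof:} The manifold $J$ is a vector space. Its Lie algebra has a basis consisting of the translations $\partial_1,\dots,\partial_k$ and the matrix monomials $v^\alpha E_{ab}$ with $|\alpha|<w_{ab}$. The map $\Delta_t$ multiplies $\partial_i$ by $t$, and multiplies $v^\alpha E_{ab}$ by $t^{w_{ab}-|\alpha|}$. This defines a grading by positive integers. The first layer consists of the translations and the monomials of top degree $w_{ab}-1$.

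Up to sign, bracketing a monomial with $\partial_i$ differentiates it. So the first layer generates, and $J$ is a Carnot group. Since $w_{ab}\ge2$, each $E_{ab}$ is, up to sign, the bracket of $\partial_1$ with $v_1E_{ab}$. This gives (1).

The functions $c\mapsto d_J(1,c)$ and $c\mapsto d_U(1,c)^{1/2}$ on $U$ are continuous and positive away from $1$, and both are multiplied by $t$ under $\Delta_t$. Comparing them on the compact unit sphere of $d_U$ and using left-invariance gives (2).

The set $J(\Z)$ is a discrete subgroup. Given $(p,u)\in J$, left multiplication by an element of $\Z^k$ moves $u$ into $[0,1]^k$. Further left multiplications by elements of $\PP$ with integer coefficients move the coefficients on the first, second, \dots, last superdiagonal into $[0,1]$. Each of these leaves $u$ and the earlier superdiagonals unchanged. This gives (3). $\Box$

\medskip

Next we associate an element of $J$ to the germ of a smooth map. The remainder in Taylor's formula is taken multiplicatively, so that the construction commutes with left translation.

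\begin{lemma}\label{taylor}
Let $h$ be a smooth $U$-valued map defined near $u\in\R^k$. There is a unique $p\in\PP$ such that $g=p^{-1}h$ satisfies
$$g_{ab}(v)=O(|v-u|^{w_{ab}})\quad\text{as } v\to u,\quad\text{for all } a<b.$$
The coefficients of $p(u+\cdot\,)$ are universal polynomials in the derivatives of $h$ at $u$ of order at most $2m$.
\end{lemma}

\noindent {\bf Proof:} The equation $h=pg$ reads
$$p_{ab}+g_{ab}=h_{ab}-\sum_{a<c<b}p_{ac}\,g_{cb}.$$
We argue by induction on $b-a$, so that the right side is already determined. The conditions hold if and only if $p_{ab}$ is its Taylor polynomial at $u$ of degree less than $w_{ab}$ and $g_{ab}$ is the remainder. The last assertion follows by the same induction, since $w_{ab}<2m$. $\Box$

\begin{defn}
With $p$ as in Lemma \ref{taylor}, the {\bf jet} of $h$ at $u$ is $\jet(h,u)=(p,u)\in J$.
\end{defn}

The jet depends only on the germ of $h$ at $u$. By uniqueness, for $(p',u')\in J$ and $t>0$ we have
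\begin{equation}\label{equiv}
\begin{aligned}
\jet\big(p'\cdot h(\,\cdot-u'),\,u+u'\big)&=(p',u')\,\jet(h,u),\\
\jet(\Delta_th,\,tu)&=\Delta_t\jet(h,u).
\end{aligned}
\end{equation}

\begin{lemma}\label{lipjet}
For every $M$ there exists $L=L(m,k,M)$ such that the following holds. Let $h$ be a smooth $U$-valued map on an open ball of radius at most $1$ in $\R^k$. Suppose that the entries of $h$ and their derivatives of order at most $2m$ are bounded by $M$. Then for all $u,u'$ in the ball,
$$d_J\big(\jet(h,u),\jet(h,u')\big)\le L\,|u-u'|.$$
\end{lemma}

\noindent {\bf Proof:} In this proof, all bounds depend only on $m,k,M$. By (\ref{equiv}) we may assume that $u=0$. Let $\jet(h,0)=(p,0)$ and $g=p^{-1}h$. By Lemma \ref{taylor} the coefficients of $p$ are bounded. Hence so are the derivatives of $g$ of order at most $2m$ on the ball. We have $\jet(g,0)=1$, and by (\ref{equiv}) the distance to be estimated is $d_J(1,\jet(g,u'))$.

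Put $t=|u'|$, and assume that $t>0$. For $|\alpha|\le 2m$ we have
$$|\partial^\alpha g_{ab}(u')|\le M'\,t^{w_{ab}-|\alpha|}$$
with $M'$ bounded. For $|\alpha|<w_{ab}$ this is Taylor's theorem, since $g_{ab}$ vanishes to order $w_{ab}$ at $0$. For $|\alpha|\ge w_{ab}$ it holds because $t\le2$.

These inequalities say that the derivatives of $\Delta_{1/t}g$ of order at most $2m$ are bounded at the unit vector $u'/t$. By Lemma \ref{taylor}, $\jet(\Delta_{1/t}g,u'/t)$ lies in a fixed compact subset of $J$, and hence within some distance $L$ of $1$. Applying $\Delta_t$ gives $d_J(1,\jet(g,u'))\le Lt$. $\Box$

\subsection{Barycenters}
Put $\eta=1/(2\sqrt k)$. Fix a smooth function $\beta:\R\to[0,1]$ which vanishes on $(-\infty,\eta]$ and is positive on $(\eta,\infty)$. On the open cone $\Omega=\{v\in\R^k:\max_iv_i>\eta|v|\}$ define
$$\theta_i(v)=\frac{\beta(v_i/|v|)}{\sum_{j}\beta(v_j/|v|)},\qquad i=1,\dots,k.$$
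These functions are smooth, non-negative and invariant under scaling, and their sum is $1$. The cone $\Omega$ contains $[0,\infty)^k\setminus\{0\}$. If $u\in\Omega$ and $u_i=0$, then $\theta_i$ vanishes on a neighborhood of $u$.

A convex combination of unitriangular matrices is unitriangular. So a tuple $\mathbf c=(c_1,\dots,c_k)\in U^k$ defines a smooth map
$$h_{\mathbf c}:\Omega\to U,\qquad h_{\mathbf c}(v)=\sum_i\theta_i(v)\,c_i.$$

\begin{defn}
For $u\in[0,\infty)^k\setminus\{0\}$, the {\bf barycenter} of $\mathbf c$ with weights $u$ is $\bary(\mathbf c;u)=\jet(h_{\mathbf c},u)\in J$.
\end{defn}

\begin{prop}\label{bary}
1) $\bary(\mathbf c;u)$ does not depend on those $c_i$ for which $u_i=0$. \\
2) For every $\kappa\ge1$ there exists $L$ with the following property. Let $s>0$, $c_0\in U$ and $\mathbf c\in U^k$ satisfy $d_U(c_0,c_i)\le\kappa s^2$ for all $i$. Then on the set
$$K_s=\{u\in[0,\infty)^k:\ s/\kappa\le|u|\le\kappa s\}$$
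the map $u\mapsto\bary(\mathbf c;u)$ is locally $L$-Lipschitz, and takes values within distance $Ls$ of $c_0$.
\end{prop}

\noindent {\bf Proof:} The germ of $h_{\mathbf c}$ at $u$ does not involve $c_i$ when $u_i=0$. This proves (1).

For $c\in U$ and $t>0$ we have $h_{c\mathbf c}=c\,h_{\mathbf c}$ and $h_{\Delta_t\mathbf c}=\Delta_th_{\mathbf c}$, where $c$ and $\Delta_t$ act on tuples entry by entry. The second identity uses the scale invariance of the $\theta_i$. Hence by (\ref{equiv}),
$$\bary(c\mathbf c;u)=c\,\bary(\mathbf c;u),\qquad \bary(\Delta_t\mathbf c;tu)=\Delta_t\bary(\mathbf c;u).$$
Recall that $\Delta_t$ scales $d_J$ by $t$ and $d_U$ by $t^2$. So to prove (2) we may assume that $c_0=1$ and $s=1$.

Now $\mathbf c$ ranges over a compact set, and $K_1$ is a compact subset of $\Omega$. On a fixed compact neighborhood of $K_1$ in $\Omega$, the derivatives of $h_{\mathbf c}$ of order at most $2m$ are bounded independently of $\mathbf c$. Lemma \ref{lipjet} gives the Lipschitz bound, and Lemma \ref{taylor} shows that the values lie in a fixed compact set. $\Box$

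\section{Quasiflats through Nilpotent Subgroups}

\subsection{Whitney Coordinates}
Let $Y$ be a non-empty closed subset of $\R^n$, and put $\delta(x)=\operatorname{dist}(x,Y)$. For each $\rho\in\{2^j:j\in\Z\}$ fix a maximal $(\rho/8)$-separated subset $Z_\rho$ of $\R^n$.

\begin{defn}
A {\bf station} is a pair $Q=(z,\rho)$ with $z\in Z_\rho$ and $2\rho\le\delta(z)\le10\rho$. We write $B_Q$ for the closed ball of radius $\rho$ about $z$, and put $\varphi_Q(x)=\max(0,\rho-|x-z|)$.
\end{defn}

We record two immediate consequences of the definition. \\
(W1) If $x\in B_Q$ with $Q=(z,\rho)$, then $\rho\le\delta(x)\le11\rho$. In particular the balls $B_Q$ miss $Y$ and form a locally finite family in $\R^n\setminus Y$. \\
(W2) Let $x\notin Y$, and let $\rho$ be the power of $2$ with $4\rho\le\delta(x)<8\rho$. Then $(z,\rho)$ is a station for every $z\in Z_\rho$ with $|z-x|\le\rho$.

\smallskip

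A coloring of the stations by $1,\dots,k$ defines a map $u:\R^n\to[0,\infty)^k$. Its coordinate $u_i$ is the supremum of $0$ and of the functions $\varphi_Q$ with $Q$ of color $i$.

\begin{lemma}\label{whitney}
For every $\Lambda\ge1$ there is a coloring of the stations by finitely many colors such that \\
1) Distinct stations of the same color have disjoint balls. \\
2) Each $u_i$ is $1$-Lipschitz, and $\delta(x)/10\le\|u(x)\|_\infty\le\delta(x)$ for all $x$. \\
3) If $|x-x'|\le\Lambda\max(\delta(x),\delta(x'))$, then $\|u(x)-u(x')\|_\infty\ge|x-x'|/(22\Lambda)$.
\end{lemma}

\noindent {\bf Proof:} Put $T=55\Lambda$. Call distinct stations $(z,\rho)$ and $(z',\rho')$ {\em neighbors} if
$$1/T\le\rho'/\rho\le T\quad\text{and}\quad|z-z'|\le T\max(\rho,\rho').$$
The number of neighbors of a station is bounded in terms of $n$ and $T$. So the stations can be colored greedily by finitely many colors, with neighbors receiving different colors. By (W1), distinct stations whose balls meet are neighbors. This gives (1).

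Each $u_i$ is a supremum of $1$-Lipschitz functions, and $u_i\le\delta$ by (W1). For $x\notin Y$ choose $\rho$ as in (W2), and $z\in Z_\rho$ within $\rho/8$ of $x$. Then $\|u(x)\|_\infty\ge7\rho/8\ge\delta(x)/10$. This gives (2).

To prove (3), assume that $x\ne x'$ and $\delta(x')\le\delta(x)$. If $\delta(x')\le\delta(x)/20$, then by (2),
$$\|u(x)-u(x')\|_\infty\ge\delta(x)/20\ge|x-x'|/(20\Lambda).$$

Suppose therefore that $\delta(x')>\delta(x)/20$. Let $\rho$ be as in (W2) for the point $x$, and let $e=(x'-x)/|x'-x|$. Choose $z\in Z_\rho$ within $\rho/8$ of $x-\frac\rho2e$. Then
$$|x-z|\le5\rho/8\quad\text{and}\quad\langle x-z,e\rangle\ge3\rho/8.$$
So $Q=(z,\rho)$ is a station, and $\varphi_Q(x)\ge3\rho/8$. Projecting $x'-z$ onto the direction of $x-z$ gives
$$|x'-z|\ge|x-z|+\tfrac35|x-x'|.$$
Since $|x-x'|\le8\Lambda\rho$, we conclude that
$$\varphi_Q(x)-\varphi_Q(x')\ge\min\big(\tfrac38\rho,\ \tfrac35|x-x'|\big)\ge\frac{|x-x'|}{22\Lambda}.$$

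Let $i$ be the color of $Q$. By (1), $u_i(x)=\varphi_Q(x)$. If $Q'=(z',\rho')$ is any station whose ball contains $x'$, then (W1) gives $\rho/55\le\rho'\le8\rho$, and also $|z-z'|\le\rho+8\Lambda\rho+\rho'$. So $Q'$ is either $Q$ or a neighbor of $Q$. Hence $u_i(x')=\varphi_Q(x')$, and (3) follows. $\Box$

\subsection{Construction of the Quasiflat}
Fix $m\ge2$. By Theorem \ref{assouad} there exist $n_0$ and $\lambda\ge1$ such that for every $n\ge n_0$ there is a map $\iota:U\to\R^n$ with
\begin{equation}\label{snow}
\lambda^{-1}d_U(c,c')^{1/2}\le|\iota(c)-\iota(c')|\le\lambda\,d_U(c,c')^{1/2}.
\end{equation}
Fix such $n$ and $\iota$. The set $Y=\iota(U)$ is closed, since $U$ is complete.

Apply Lemma \ref{whitney} to $Y$ with $\Lambda=1$. Let $k$ be the number of colors, and let $u:\R^n\to[0,\infty)^k$ be the resulting map. Let $J$ be the group of Section 2 for these values of $m$ and $k$. Note that $Y$ was chosen before $k$, using only the metric $d_U$. By (\ref{snow}) and Lemma \ref{carnot}(2), the map $\iota^{-1}:Y\to U\subset J$ is $\mu$-bi-Lipschitz for some $\mu\ge1$.

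\medskip

\noindent {\bf Definition of $F$}

\smallskip

For each station $Q=(z,\rho)$ choose $c_Q\in U$ such that $\iota(c_Q)$ is a point of $Y$ nearest to $z$. For $x\in Y$ put $F(x)=\iota^{-1}(x)$. For $x\notin Y$ put
$$F(x)=\bary(\mathbf c;u(x)),$$
where $c_i=c_Q$ if $x$ lies in the ball of a station $Q$ of color $i$, and $c_i$ is arbitrary if there is no such station.

There is at most one such station for each color, and $u(x)\neq0$, by Lemma \ref{whitney}. If there is no such station then $u_i(x)=0$. So by Proposition \ref{bary}(1), $F:\R^n\to J$ is well defined.

\begin{prop}\label{lip}
$F$ is Lipschitz.
\end{prop}

\noindent {\bf Proof:} Let $x_0\notin Y$. Put $s=\delta(x_0)$, and let $\iota(c_0)$ be a point of $Y$ nearest to $x_0$. By local finiteness, $x_0$ has a neighborhood $V$ which meets only those balls $B_Q$ that contain $x_0$. We may assume that $s/2\le\delta\le2s$ on $V$.

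Put $c_i=c_Q$ if $x_0$ lies in the ball of a station $Q$ of color $i$, and put $c_i=c_0$ otherwise. With this single tuple $\mathbf c$ we have
$$F(x)=\bary(\mathbf c;u(x))\quad\text{for all }x\in V.$$
If $x_0\in B_Q$ with $Q=(z,\rho)$, then $\rho\le s$ by (W1), and so
$$|\iota(c_Q)-\iota(c_0)|\le10\rho+\rho+s\le12s.$$
Hence $d_U(c_0,c_i)\le144\lambda^2s^2$ for all $i$. Also $s/20\le|u(x)|\le2\sqrt k\,s$ on $V$, by Lemma \ref{whitney}(2).

Apply Proposition \ref{bary}(2) with $\kappa=\max(144\lambda^2,2\sqrt k)$. We obtain a constant $L$, independent of $x_0$, such that \\
a) $F$ is $L\sqrt k$-Lipschitz on a neighborhood of $x_0$, \\
b) $d_J(F(x_0),c_0)\le L\,\delta(x_0)$.

For any $y\in Y$ we have $\delta(x_0)\le|x_0-y|$ and $|\iota(c_0)-y|\le2|x_0-y|$. So (b) gives
\begin{equation}\label{toY}
d_J(F(x_0),F(y))\le(L+2\mu)\,|x_0-y|.
\end{equation}
This inequality also holds for $x_0\in Y$.

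Now let $x,x'\in\R^n$. If the segment $[x,x']$ misses $Y$, then (a) gives $d_J(F(x),F(x'))\le L\sqrt k\,|x-x'|$. If it contains a point $y\in Y$, then applying (\ref{toY}) to $x$ and to $x'$ gives $d_J(F(x),F(x'))\le(L+2\mu)|x-x'|$. $\Box$

\medskip

Let $L_1$ be a Lipschitz constant for $F$, and put $\Lambda=4(1+\mu L_1)$. Apply Lemma \ref{whitney} a second time, with this $\Lambda$, to obtain a map $u^*:\R^n\to\R^l$. Give $\AAA=J\times\R^l$ the sum of the metrics on the two factors.

\begin{prop}\label{bilip}
The map $\Phi=(F,u^*):\R^n\to\AAA$ is a bi-Lipschitz embedding, and $\Phi(Y)=U\times\{0\}$.
\end{prop}

\noindent {\bf Proof:} The map $\Phi$ is Lipschitz, and $u^*$ vanishes on $Y$. It remains to prove the lower bound. Let $x,x'\in\R^n$ and put $s=\max(\delta(x),\delta(x'))$.

If $|x-x'|\le\Lambda s$, then $|u^*(x)-u^*(x')|\ge|x-x'|/(22\Lambda)$ by Lemma \ref{whitney}(3). Otherwise, let $y,y'\in Y$ be nearest points to $x,x'$. Then
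$$d_J(F(x),F(x'))\ge\frac{|y-y'|}{\mu}-2L_1s\ge\frac{|x-x'|-2(1+\mu L_1)s}{\mu}\ge\frac{|x-x'|}{2\mu}.\quad\Box$$

\medskip

By Lemma \ref{carnot}, $A=J(\Z)\times\Z^l$ is a cocompact lattice in the simply connected nilpotent Lie group $\AAA$, and $U_m(\Z)\times\{0\}$ lies in $A\cap[\AAA,\AAA]$. The metric on $\AAA$ is proper, geodesic and left-invariant. So by the \v{S}varc--Milnor lemma, a nearest point map $\AAA\to A$ is a quasi-isometry to $A$ with a word metric. This map is the identity on $A$. Its composition with $\Phi$ is therefore a quasi-isometric embedding $\R^n\to A$ whose image contains $U_m(\Z)\times\{0\}$. This proves the main result of the section.

\begin{theorem}\label{flat}
For every $m\ge 2$ there exists $n_0$ such that for all $n\ge n_0$ the following holds. There is a lattice $A$ in a simply connected nilpotent Lie group $\AAA$, and a copy of $U_m(\Z)$ in $A\cap[\AAA,\AAA]$, which is contained in an $n$-dimensional quasiflat of $A$.
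\end{theorem}

\subsection{Groups that Lie along Quasiflats}
Suppose that a finitely generated subgroup $C$ of a finitely generated group $G$ lies in a bounded neighborhood of an $n$-dimensional quasiflat. This neighborhood meets the ball of radius $r$ in $G$ in $O(r^n)$ points. The ball of radius $r$ in $C$ lies in a ball of radius $O(r)$ in $G$. So $C$ has polynomial growth of degree at most $n$, and is virtually nilpotent by Gromov's theorem \cite{gromov}.

Conversely, let $C$ be finitely generated and virtually nilpotent. Choose a torsion-free nilpotent normal subgroup $C_0$ with finite quotient $E$. By Theorems \ref{malcev}(1) and \ref{flat}, $C_0$ is a subgroup of a finitely generated group $A$ and lies in a quasiflat $Z$ of $A$.

The Kaloujnine--Krasner embedding realizes $C$ as a subgroup of $C_0^E\rtimes E$, and hence of $A^E\rtimes E$. The product $Z^E$ is a quasiflat in the finite index subgroup $A^E$, and it contains $C_0^E$. So $C$ lies in a bounded neighborhood of $Z^E$. We conclude:

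\begin{theorem}\label{char}
A finitely generated group $C$ embeds in a finitely generated group so as to lie in a bounded neighborhood of a quasiflat if and only if $C$ is virtually nilpotent.
\end{theorem}

\section{Separation without Abelian Splittings}

Let $C$ be a finitely generated torsion-free nilpotent group. Embed it in some $U_m(\Z)$, let $n_0$ be given by Theorem \ref{flat}, and fix $n\ge n_0$. We obtain a lattice $A\subset\AAA$ and an $n$-dimensional quasiflat $Z\subset A$ with
$$C\subset Z\quad\text{and}\quad C\subset[\AAA,\AAA].$$
Fix a finite generating set $S$ of $A$, and let $\Gamma_A$ be the Cayley graph.

\subsection{Subgroups of the Vertex Group}
The next Lemma is where we use that $C$ lies in the commutator subgroup.

\begin{lemma}\label{nonsep}
Let $B$ be a subgroup of $A$ such that $B\cap C$ has infinite index in $C$. For every $L$ there exists $R$ such that $A\setminus N_R(B)$ lies in a single component of $\Gamma_A\setminus N_L(B)$.
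\end{lemma}

\noindent {\bf Proof:} Let $\BB$, $c$ and $\sigma$ be given by Theorem \ref{malcev}(3). The group $B$ has finite index in $A\cap\BB$, since it is cocompact in $\BB$ and $A$ is discrete. So $\BB$ does not contain $C$. A subalgebra of codimension at most one in a nilpotent Lie algebra is an ideal, and contains the derived algebra. As $C\subset[\AAA,\AAA]$, it follows that $c\ge2$.

Define $\pi:\AAA\to\R^c$ by $\pi(b\,\sigma(t))=t$. Give $\AAA$ a left-invariant Riemannian metric. Since $A$ is cocompact, there exists $r$ with the following property: if two points of $A$ are joined by a path $\gamma$ in $\AAA$, then they are joined by an edge path in $\Gamma_A$ whose vertices lie within distance $r$ of $\gamma$.

Let $\Sigma$ be the closed $r$-neighborhood of $N_L(B)$ in $\AAA$. It is the union of the $B$-translates of a compact set, so $\pi(\Sigma)$ lies in a closed ball $K\subset\R^c$. The set $\AAA\setminus\pi^{-1}(K)$ is homeomorphic to $\BB\times(\R^c\setminus K)$. It is path connected because $c\ge2$, and it misses $\Sigma$. So any two points of $A\setminus\pi^{-1}(K)$ are joined by an edge path which avoids $N_L(B)$.

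Finally, $\pi^{-1}(K)=\BB\,\sigma(K)$ is also the union of the $B$-translates of a compact set. Hence $A\cap\pi^{-1}(K)\subset N_R(B)$ for some $R$. $\Box$

\subsection{The Amalgam}
Fix $q\ge2$. Let $A_1,\dots,A_q$ be copies of $A$, with generating sets $S_1,\dots,S_q$ corresponding to $S$. Let $G$ be their free product amalgamated along $C$, and let $\Gamma$ be its Cayley graph with respect to $S_1\cup\cdots\cup S_q$.

The Bass--Serre tree $T$ has the cosets $gC$ and $gA_i$ as vertices, with $gC$ joined to $gA_1,\dots,gA_q$. Identifying each $A_i$ with $A$ defines a $1$-Lipschitz retraction $G\to A$. So each $A_i$ is isometrically embedded in $G$. We regard $Z$ as a subset of $A_1$. It is then an $n$-dimensional quasiflat in $G$.

\begin{lemma}\label{rf}
$G$ is residually finite and of type $F$.
\end{lemma}

\noindent {\bf Proof:} The groups $A$ and $C$ are fundamental groups of closed nilmanifolds. So $G$ is the fundamental group of a finite aspherical graph of spaces, and is of type $F$.

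Let $g\in G$ be non-trivial. If $g$ lies in some $A_i$, it survives under the retraction to the residually finite group $A$. Otherwise $g=a_1\cdots a_t$, where $t\ge2$, no letter lies in $C$, and consecutive letters lie in different factors. By Theorem \ref{malcev}(2) there is a finite quotient $\bar A$ of $A$ in which no letter falls into the image $\bar C$ of $C$. So $g$ survives in the amalgam of $q$ copies of $\bar A$ along $\bar C$. This amalgam is virtually free, hence residually finite. $\Box$

\begin{prop}\label{sep}
$\Gamma\setminus Z$ has at least $q$ deep components.
\end{prop}

\noindent {\bf Proof:} Send $g\in G$ to the vertex $gC$ of $T$. The end-points of an edge of $\Gamma$ go either to the same vertex, or to two neighbors of a vertex $gA_i$. Removing the vertex $C$ from $T$ leaves $q$ branches, the $i$-th of which contains the vertex $A_i$. So any edge path in $\Gamma$ between elements that are sent to different branches passes through an element of $C\subset Z$.

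Fix $i$. Choose indices $i_1=i,i_2,i_3,\dots$ with $i_t\ne i_{t+1}$, and elements $a_t\in A_{i_t}\setminus C$. Put $g_t=a_1\cdots a_t$, and let
$$X_i=\bigcup_{t\ge2}g_tA_{i_{t+1}}.$$
Consecutive cosets in this union meet, so $X_i$ spans a connected subgraph of $\Gamma$. The elements of $g_tA_{i_{t+1}}$ are sent into the $i$-th branch, at distance at least $2t$ from the vertex $C$. The elements of $A_1$ are sent within distance $2$ of that vertex. Hence $X_i$ misses $Z$, and $d(g_t,Z)\ge t-1$.

Thus $X_1,\dots,X_q$ lie in deep components of $\Gamma\setminus Z$. These components are distinct by the first paragraph. $\Box$

\begin{prop}\label{subgroups}
Let $D$ be a subgroup of $G$ such that $C\cap g^{-1}Dg$ has infinite index in $C$ for every $g\in G$. Then $D$ does not coarsely separate $G$.
\end{prop}

\noindent {\bf Proof:} Fix $L$. We must find $R$ such that $G\setminus N_R(D)$ lies in one component of $\Gamma\setminus N_L(D)$.

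\medskip

\noindent {\bf Claim:} There exists $R\ge L$ such that for every coset $X=gA_i$, the set $X\setminus N_R(D)$ lies in one component of $\Gamma\setminus N_L(D)$.

\noindent {\bf Proof of Claim:} The edges labelled by $S_i$ make $X$ a copy of $\Gamma_A$. If $X$ misses $N_L(D)$, there is nothing to prove. Each remaining coset is a $D$-translate of one of the finitely many cosets that meet $N_L(1)$. Since $D$ preserves its own neighborhoods, it is enough to find $R$ for a single coset $X=gA_i$.

Put $B=A_i\cap g^{-1}Dg$. By hypothesis, $B\cap C$ has infinite index in $C$. Write $N^i_r(B)$ for neighborhoods taken in $A_i$. By Lemma \ref{cosets},
$$X\cap N_L(D)\subset g\,N^i_{L'}(B)$$
for some $L'$. By Lemma \ref{nonsep} there exists $R'$ such that any two points of $X\setminus g\,N^i_{R'}(B)$ are joined by a path in $X$ avoiding $g\,N^i_{L'}(B)$. Such a path avoids $N_L(D)$. As $gB\subset Dg$, we have $g\,N^i_{R'}(B)\subset N_{R}(D)$ whenever $R\ge R'+d(1,g)$. $\Box$

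\medskip

Apply Lemma \ref{cosets} with $H=C$. Together with the hypothesis, it shows that no coset $gC$ is contained in $N_R(D)$. In particular $X\setminus N_R(D)$ is non-empty for each coset $X=gA_i$, and so it determines a component $K(X)$ of $\Gamma\setminus N_L(D)$.

For any $g,i,j$, the cosets $gA_i$ and $gA_j$ both contain the non-empty set $gC\setminus N_R(D)$. Hence $K(gA_i)=K(gA_j)$. Since $T$ is connected, $K(X)$ does not depend on $X$. The cosets $X$ cover $G$, so this one component contains $G\setminus N_R(D)$. $\Box$

\medskip

Combining Lemma \ref{rf}, Propositions \ref{sep} and \ref{subgroups}, and Lemma \ref{split}, we obtain:

\begin{theorem}\label{main}
Let $C$ be a finitely generated torsion-free nilpotent group. There exists $n_0$ such that for all $n\ge n_0$ and $q\ge 2$ there is a residually finite group $G$ of type $F$, containing $C$, with the following properties. \\
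1) Some $n$-dimensional quasiflat has at least $q$ deep complementary components in a Cayley graph of $G$. \\
2) Every subgroup that coarsely separates $G$ contains a finite index subgroup of a conjugate of $C$. In particular, so does the edge group of every splitting of a finite index subgroup of $G$.
\end{theorem}

No finite index subgroup of the integer Heisenberg group $U_3(\Z)$ is virtually abelian. Taking it for $C$ gives:

\begin{cor}\label{answer}
For every sufficiently large $n$ there is a residually finite group $G$ of type $F$ which is coarsely separated by an $n$-dimensional quasiflat, but by no virtually abelian subgroup. No finite index subgroup of $G$ splits over a virtually abelian subgroup of any rank.
\end{cor}

\begin{rmk}
The conclusion does not involve $n$. So it cannot be rescued by requiring $n$ to be the least dimension of a separating quasiflat in $G$. Nor can it be rescued by asking for three deep components, since $q$ is arbitrary. There is no conflict with the theorem of Margolis \cite{margolis}, which needs essential components: the components containing $X_2,\dots,X_q$ are adjacent to the quasiflat only along $C$.
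\end{rmk}

Two questions remain.

\smallskip

\noindent {\bf Question 1:} What is the least $n$ for which a finitely presented counterexample exists? A finitely generated subgroup lying along a quasiflat of dimension at most $3$ has growth of degree at most $3$, and is therefore virtually abelian \cite{gromov}, \cite{bass}. So an example with $n=2$ or $3$ would need a different mechanism.

\medskip

\noindent {\bf Question 2:} If a finitely presented group is coarsely separated by a quasiflat, does it virtually split over a virtually nilpotent subgroup? This is a special case of Question 1.6 of \cite{BGT}. By Theorem \ref{main}, no bound on the nilpotency class or derived length of the edge group can hold for all $n$.

\end{document}
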